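\documentclass{amsart}
\usepackage{amssymb,tikz}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cB}{\mathcal{B}}

\begin{document}

\title[Tori and closed orbits in positive braid complements]{Incompressible tori and closed orbits in the complements of positive braid links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every companion of a positive braid link is a positive braid knot, and we determine which cables of a knot are positive braid knots. We also prove that a hyperbolic positive braid link remains a positive braid link when any finite set of closed orbits of its monodromy flow is added to it.
\end{abstract}

\maketitle

\section{Introduction}

An oriented link $L$ in $S^3$ is a {\it positive braid link} if it is the closure of a braid word in which no inverse of a generator $\sigma_i$ occurs. We write $c^+(L)$ for the least length of such a word. A {\it companion} of $L$ is the core of a knotted solid torus which contains $L$ and whose boundary is incompressible in $S^3-L$.

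For alternating links, Menasco analysed both decomposing spheres and incompressible tori (\cite{M}). Decomposing spheres were treated by Cromwell for positive braids (\cite{C}) and by Ozawa for positive diagrams (\cite{O}, see also \cite{FLO}). In particular, a summand of a positive braid knot is a positive braid knot. Summands are the simplest companions, and our first theorem covers all the others.

\begin{theorem}\label{companion}
Every companion of a positive braid link is a positive braid knot.
\end{theorem}

Ito proved this for braids which contain a full twist, and in that case he also determined the patterns (\cite{I}). He moves the torus off the braid axis and applies the Garside theory of reducible braids (\cite{BGN}). Without a full twist the first step is impossible in general, as connected sums show.

Let $C_{p,q}$ be the cable of $C$ which runs $p\ge 2$ times along the longitude and $q$ times along the meridian, where $p$ and $q$ are coprime.

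\begin{theorem}\label{cable}
Let $C$ be a non-trivial knot. Then $C_{p,q}$ is a positive braid knot if and only if $C$ is a positive braid knot and $q>p\,c^+(C)$.
\end{theorem}

The ``if'' part is the usual cabling construction. Krishna proved the ``only if'' part for $q=\pm1$ (\cite{K}), and \cite{I} decides when a cable has a positive braid with a full twist. Theorem \ref{cable} settles braid positivity for all iterated torus knots.

\begin{corollary}\label{iterated}
Let $K_1$ be the $(p_1,q_1)$-torus knot, $2\le p_1<|q_1|$, and let $K_i$ be the $(p_i,q_i)$-cable of $K_{i-1}$. Put $c_0=0$ and $c_i=p_ic_{i-1}+(p_i-1)q_i$. Then $K_m$ is a positive braid knot if and only if $q_i>p_ic_{i-1}$ for $i=1,\dots,m$.
\end{corollary}

Our method is to look for the companion among the periodic orbits of the monodromy. A non-split positive braid link $L$ is fibred (\cite{St}). If it is hyperbolic, then $S^3-L$ carries the suspension flow of a pseudo-Anosov map. Following Birman and Williams (\cite{BW}), we call the closed orbits {\it planetary}. We orient them to link $L$ positively.

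\begin{theorem}\label{planet}
The union of a hyperbolic positive braid link and any finite number of its planetary orbits is a positive braid link.
\end{theorem}

Hence all these orbits are fibred knots, and no two of them have negative linking number. By contrast, every link type occurs among the planetary orbits of the figure-eight knot and of many other fibred knots (\cite{G}, \cite{GK}). The proofs also give the following bound.

\begin{corollary}\label{twist}
The degeneracy slope of a hyperbolic positive braid knot $K$ is finite and at least $c^+(K)$. So the fractional Dehn twist coefficient of $K$ is at most the reciprocal of its crossing number.
\end{corollary}

Our argument uses the shape of the regions of a braid diagram. It does not decide whether the companions of an arbitrary positive knot are positive.

\section{Proof of Theorems \ref{cable} and \ref{planet}}

All our results come from Theorem \ref{main} below, for which we need a definition.

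Let $L$ be a non-split positive braid link with exterior $X$ and fibre $F$, and assume $\chi(F)<0$. Give the interiors of the fibres a continuous family of complete hyperbolic metrics with funnel ends. The universal cover of $\operatorname{int}X$ is a union of hyperbolic planes $H_\theta$, $\theta\in\R$, where $\theta$ increases along a positive meridian. Their limit sets are canonically identified with one cyclically ordered set $\Lambda$, on which $\pi_1(X)$ acts.

Let $\Omega\subset\Lambda$ consist of $p\ge2$ points. Let $\Pi_\theta\subset H_\theta$ be the open ideal polygon with vertices $\Omega$, or the geodesic with ends $\Omega$ if $p=2$. Put $\Pi=\bigcup_\theta\Pi_\theta$. We call $\Pi$ a {\it periodic polygon} if the following hold.

\begin{itemize}
\item $\Pi$ is invariant under an element $g\in\pi_1(X)$ which increases $\theta$.
\item $h\Pi\cap\Pi=\emptyset$ for every $h\notin\langle g\rangle$.
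\item $\Pi$ is rotating or contracting.
\end{itemize}

Here {\it rotating} means that $g$ permutes $\Omega$ transitively. {\it Contracting} means that $p=2$, that $g$ fixes both points of $\Omega$, and that the lifted monodromy (flow from $H_0$ to $gH_0$ and apply $g^{-1}$) moves the points far out on $\Pi_0$ towards the middle by amounts tending to infinity.

The quotient $V=\Pi/\langle g\rangle$ injects into $X$. A {\it core} is a closed curve in $V$ whose lift meets each $\Pi_\theta$ once. We orient it by $\theta$. By convexity it is unique up to isotopy in $V$. Push a core a little along the $p$ rays towards $\Omega$. The linking number of the result with the core, divided by $p$, is the {\it slope} of $\Pi$. The space of metrics is connected, so a change of metrics moves the cores by an isotopy and preserves the slopes.

\begin{theorem}\label{main}
Take finitely many periodic polygons with disjoint images in $X$. Let $C_i$ be their cores and $r_i$ their slopes. Then the following hold.
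\begin{enumerate}
\item $L\cup\bigcup_i C_i$ is a positive braid link.
\item If $C_i$ is knotted, then $c^+(C_i)\le r_i$.
\end{enumerate}
\end{theorem}

We prove this in Section 3. Cable spaces provide rotating polygons.

\begin{lemma}\label{cablespace}
Let $C$ be a non-trivial knot. Suppose that $X$ contains the cable space $Z=N(C)-\operatorname{int}N(C_{p,q})$ and that $\partial Z$ is incompressible in $X$. Then $C$ is a positive braid knot and $q>p\,c^+(C)$.
\end{lemma}

\begin{proof}
Make $\partial Z$ transverse to the fibres. On the essential subsurface $F\cap Z$ the monodromy is periodic, and its suspension is the Seifert fibration of $Z$, whose singular fibre is $C$. Choose the metrics so that $F\cap Z$ has geodesic boundary and this suspension flow is isometric. The base orbifold is a hyperbolic annulus with one cone point of order $p$. Take a simple geodesic ray which starts at the cone point and spirals to a boundary component.

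The preimage of this ray in $H_0$ is a union of disjoint stars with $p$ rays each. The ends of two stars are unlinked, so they span disjoint polygons. The stabilizer of the set of ends of a star is generated by the singular fibre, which permutes them transitively. Thus we get a rotating polygon with core $C$. The push-off along the rays is a regular fibre, so the slope is $q/p$. Since this is not an integer, the lemma follows from Theorem \ref{main}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cable}]
Lemma \ref{cablespace} with $L=C_{p,q}$ gives the ``only if'' part. Conversely, take a positive braid for $C$ with $c=c^+(C)$ crossings. Replace each strand by $p$ parallel strands and append $(\sigma_1\cdots\sigma_{p-1})^{q-pc}$. This is a positive braid for $C_{p,q}$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{iterated}]
The torus knot $K_1$ is a positive braid knot exactly when $q_1>0$. If the inequalities hold up to $i$, the construction above gives a positive braid for $K_i$ with $c_i$ crossings and $p_1\cdots p_i$ strands. The latter number is the bridge number of $K_i$ (\cite{Sc}). For every positive braid of $K_i$, the number of crossings minus the number of strands is $-\chi(F)$. Hence $c^+(K_i)=c_i$, and we use Theorem \ref{cable} inductively.
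\end{proof}

\begin{proof}[Proof of Theorem \ref{planet}]
Split the suspended stable foliation open along its singular leaves and straighten it in each fibre. This gives the stable geodesic lamination (\cite{CB}). A regular closed orbit becomes the core of an annulus or M\"obius band leaf. A singular orbit becomes the core of a complementary solid torus, swept out by a finite ideal polygon. For distinct orbits these leaves and closed solid tori are disjoint, since a stable leaf contains at most one periodic point.

For each of the given orbits, let $g$ be its class in $\pi_1(X)$, and consider the ends of the stable prongs at the $g$-invariant lift. If $g$ moves these ends, let $\Omega$ be one $g$-orbit of them. This defines a rotating polygon. Otherwise let $\Omega$ consist of two of the ends. This defines a contracting polygon, because the monodromy shrinks stable prongs by a definite factor. In both cases the core is isotopic to the orbit within the leaf or the solid torus. Now apply Theorem \ref{main} (1).
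\end{proof}

\section{Proof of Theorem \ref{main}}

We shall push the cores into the regions of the braid diagram, in such a way that they run in the direction of the braid.

Choose a positive word for $L$ on $n$ strands in which every generator occurs at least twice. This is possible because $L$ is non-split, and a generator which occurs once can be removed by merging two strands. Draw the closure on a 2-sphere. The strands run north, the indices increase to the east, and each over-strand goes from south-west to north-east. The regions are two {\it end discs} and the {\it bricks}. A brick of {\it column} $i$ lies between two consecutive letters $\sigma_i$.

Join the two strands at each crossing by a vertical {\it crossing arc}. As in a checkerboard surface, regard each region as a disc bounded by arcs of $L$ and crossing arcs. These discs divide $S^3$ into an upper ball $B^+$ and a lower ball $B^-$ (cf.\ \cite{M}). Let $\cB$ be the union of the bricks. Then $Y=S^3-\cB$ is an open solid torus whose core is the braid axis.

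The crossing arcs on a brick are its {\it first side} at the south end, its {\it last side} at the north end, and its {\it lateral sides}. In each brick, draw an {\it upper diagonal} joining the upper endpoints of the first and last sides, and a {\it lower diagonal} joining the lower endpoints. They meet in one point $O$. They cut the brick into a {\it first strip}, a {\it last strip}, a {\it west wing} and an {\it east wing} (see Figure \ref{fig}). The two half-diagonals on the first strip form the {\it old arc}, and those on the last strip form the {\it new arc}.

\begin{figure}[htbp]
\begin{center}
\begin{tikzpicture}[scale=.95,font=\small]
\draw (0,0) rectangle (4,3.6);
\draw[line width=2pt] (0,0)--(4,0) (0,3.6)--(4,3.6) (0,.9)--(0,1.3) (0,2.3)--(0,2.7) (4,1.6)--(4,2);
\draw (0,0)--(2,1.8)--(4,0);
\draw[dashed] (0,3.6)--(2,1.8)--(4,3.6);
\node at (2,.5) {first strip};
\node at (2,3.1) {last strip};
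\node at (.8,1.8) {wing};
\node at (3.2,1.8) {wing};
\node at (2,1.45) {$O$};
\node[left] at (0,0) {$-$};
\node[right] at (4,0) {$+$};
\node[left] at (0,3.6) {$+$};
\node[right] at (4,3.6) {$-$};
\begin{scope}[shift={(8,1.8)}]
\draw (0,0) circle (1.8);
\draw (135:1.8)--(-45:1.8);
\draw[dashed] (225:1.8)--(45:1.8);
\node at (0,1.15) {I (disc)};
\node at (1.05,0) {II (wing)};
\node at (0,-1.15) {III (disc)};
\node at (-1.02,0) {IV (wing)};
\node at (-45:2.2) {old};
\node at (45:2.2) {new};
\end{scope}
\end{tikzpicture}
\end{center}
\caption{A brick, and the plane $H_k$ through a lift of $O$. Crossing arcs are thick, and the signs mark upper and lower endpoints.}\label{fig}
\end{figure}

The upper diagonals of column $i$ form a circle, which bounds a disc $D_i^+$ in $B^+$. The lower ones bound a disc $D_i^-$ in $B^-$. We take these discs with disjoint interiors. Let $D_0^+=D_0^-$ and $D_n^+=D_n^-$ be the end discs. From now on we intersect everything with $X$. The part $U_j^\pm$ of $B^\pm$ between $D_{j-1}^\pm$ and $D_j^\pm$ is a ball, which we call a {\it chamber}. Apart from pieces of $\partial X$, its boundary is as follows.

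\begin{itemize}
\item The {\it entrance} of $U_j^+$ is $D^+_{j-1}$ with the east wings of column $j-1$. Its {\it exit} is $D_j^+$ with the west wings of column $j$. Its {\it walls} are the last strips of column $j-1$ and the first strips of column $j$.
\item The entrance of $U_j^-$ is $D^-_j$ with the west wings of column $j$. Its exit is $D^-_{j-1}$ with the east wings of column $j-1$. Its walls are the last strips of column $j$ and the first strips of column $j-1$.
\end{itemize}

In an entrance the wings are attached to the disc along halves of old arcs. In an exit they are attached along halves of new arcs.

\begin{lemma}\label{model}
We can choose the fibration $\theta:X\to\R/2\Z$ and the metrics as follows.
\begin{enumerate}
\item The discs $D_i^\pm$ and the wings of column $i$ lie at level $i$.
\item Each chamber is a product from its entrance to its exit over an interval of length one. Its walls are subproducts, on which $\theta$ increases to the north.
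\item The old arcs, the new arcs, the crossing arcs and all level arcs of strips are geodesics.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $F_k$ be the union of the discs $D_i^\pm$ and the wings of column $i$, over all $i\equiv k\pmod 2$. A crossing arc of column $i$ borders one wing or end disc of each index $i\pm1$. Around $O$ we see in turn a wing, $D_i^+$, a wing and $D_i^-$. Hence $F_0$ and $F_1$ are disjoint surfaces, in which each old arc crosses its new arc at $O$.

The entrance and the exit of a chamber are disjoint discs in its boundary sphere. Each wall is a rectangle whose southern edge is on the entrance and whose northern edge is on the exit. So product structures on the strips extend over the chambers. This gives a fibration with (1) and (2). A positive meridian has degree one, so it is the fibration of $L$.

Regard the boundary of a fibre as its ideal boundary. In each fibre, the arcs in (3) have distinct endpoints and are disjoint except at the points $O$. They form no bigons, so an isotopy straightens them simultaneously. We do this first on $F_0$ and $F_1$. Then we do it along paths of metrics between them, using that an isotopy class of disjoint arc systems is a contractible space. Pulling back the metrics gives (3).
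\end{proof}

We use the same names for the lifts to the universal cover. Between two integer levels, the chambers tile $H_\theta$ by convex sets, and the dual graph is a tree. Seen from a chamber, each point of $\Lambda$ lies {\it beyond} exactly one wall. The wings and the discs $D_i^\pm$ are also convex.

Order the edges of a wing thus: the half of the old arc, the lateral sides from south to north, the half of the new arc. A {\it chord} is a geodesic segment in a wing, directed from one edge to a later edge. An oriented curve in $\cB$ is {\it forward} if it consists of arcs which cross strips with $\theta$ increasing, where two consecutive arcs either meet or are joined by one chord. Forward curves are closely related to the orbits on the knot holders of \cite{BW} and \cite{P}. We allow a core to contain chords, since they can be tilted inside $V$.

For a closed forward curve $\gamma$, let $w(\gamma)$ be its linking number with its push-off in the vertical direction of the diagram.

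\begin{lemma}\label{positive}
The union of $L$ and finitely many disjoint simple closed forward curves is isotopic in the complement of the axis to a closed positive braid. In this braid, each of the curves $\gamma$ has $w(\gamma)$ self-crossings.
\end{lemma}

\begin{proof}
Call the four regions at a crossing $N,E,S,W$. Two chords never follow each other, so every passage through a crossing arc is one of
\begin{equation}\label{passages}
S\to N,\quad S\to E,\quad S\to W,\quad E\to N,\quad W\to N.
\end{equation}
In a brick the curves form disjoint arcs, each leading from a side to a side further north. By disjointness, the arcs which end on a lateral side do so to the south of those which start on it. So we can draw all the arcs running north. Then they enter a small round disc about a crossing through the southern half of its boundary, and leave through the northern half.

Over this disc, each of the four regions is a union of horizontal radii, one at each height. The radius turns from the under-strand to the over-strand as the height increases. A passage consists of two radii of the same height. Replace it by the straight segment with the same ends. The heights of the passages are distinct, so this is an isotopy, and it preserves the vertical framing. We now have a closed braid.

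Consider two segments in the disc, allowing the strands of $L$. The four radii of an intermediate height cut the circle into arcs $NE$, $NW$, $SW$, $SE$. The higher segment has its ends in $SW\cup NE$, and the lower one in $SE\cup NW$. No passage in \eqref{passages} leads from $\{N,E\}$ to $\{S,W\}$, or from $\{N,W\}$ to $\{S,E\}$. Hence, if the segments cross, the higher one goes from $SW$ to $NE$ and the lower one from $SE$ to $NW$. This is a positive crossing.
\end{proof}

We call a rotating polygon {\it axial} if it has a core disjoint from $\cB$.

\begin{lemma}\label{axial}
At most one of the given polygons is axial, and its core is isotopic in $Y$ to the braid axis.
\end{lemma}

\begin{proof}
The level sets of the chambers are meridian discs of $Y$, so a core in $Y$ is a closed braid in $Y$, say with $k$ strands. Then $g=h^k$, where $h$ generates $\pi_1(Y)$. A polygon disjoint from $\Pi$ lies in one of the $p$ components of the complement of $\Pi$. Since $g$ permutes these transitively, such a polygon is not $g$-invariant. As $h\Pi$ is $g$-invariant, we get $h\Pi=\Pi$ and $k=1$. A second axial polygon would also have an $h$-invariant lift, which is impossible for the same reason.
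\end{proof}

The closure of a positive $k$-braid $\beta$ together with its axis is the closure of the positive braid $\beta\sigma_k\cdots\sigma_1\sigma_1\cdots\sigma_k$. By Lemmas \ref{positive} and \ref{axial}, Theorem \ref{main} is therefore reduced to the following statement about one periodic polygon $\Pi$ of slope $r$.

\medskip
$(*)$ {\it Either $\Pi$ is axial, or it has a forward core $\gamma$ with $w(\gamma)\le r$.}
\medskip

Let $m$ be the amount by which $g$ increases $\theta$.

\begin{lemma}\label{two}
$(*)$ holds if $p=2$.
\end{lemma}

\begin{proof}
After perturbing the metrics, we may assume that $\Pi$ contains no point $O$. Let $Z_k$ be the set of arcs in which $\Pi$ meets the strips between levels $k$ and $k+1$. It is ordered along $\Pi_\theta$ like the integers. For $x\in Z_k$ and $y\in Z_{k+1}$, write $x\to y$ if $y$ starts at the end of $x$, or if a chord in $\Pi$ leads from $x$ to $y$. The chords in $\Pi$ have one direction each, and contain no ends of arcs in their interiors. Hence
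\begin{equation}\label{order}
x\to y,\quad x'\to y',\quad x<x'\quad\Longrightarrow\quad y\le y'.
\end{equation}

An arc $x$ in a last strip continues directly through a crossing arc. An arc $x$ in a first strip ends on an old arc, where a chord starts. In either case we obtain a {\it successor} $\nu(x)$ with $x\to\nu(x)$. In the same way, every $y$ has some $x$ with $x\to y$. Put $f=g^{-1}\nu^m$. It maps each $Z_k$ to itself and commutes with $\nu$. Any chain $x\to\dots\to gx$ gives a forward core. In particular, a fixed point of $f$ does.

Suppose that $\Pi$ is contracting. Then $f$ is non-decreasing. Since $\Pi$ lies over the convex cores of the fibres, its arcs and chords have bounded diameter. So $f$ is at bounded distance from the lifted monodromy. Hence it maps a large finite interval of $Z_0$ into itself, and has a fixed point.

Suppose that $\Pi$ is rotating and that $f$ has no fixed point. Now $f$ is non-increasing. So $Z_k$ splits into an initial part $Z_k^-$, where $f(x)>x$, and a final part $Z_k^+$, where $f(x)<x$. The map $\nu$ preserves these signs, and $g$ exchanges them. Call $z_k=\max Z_k^-$ and $z_k'=\min Z_k^+$ the {\it middle} arcs.

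Each middle arc $y$ of $Z_{k+1}$ is reached from a middle arc of $Z_k$. Indeed, let $x\to y$. If $x<z_k$, then $y\le\nu(z_k)\le z_{k+1}$, so $y=\nu(z_k)$. The case $x>z_k'$ is similar.

Assume that some step $x\to y$ changes the sign, say from $Z_k^-$ to $Z_{k+1}^+$. By \eqref{order}, $x=z_k$, and no arc smaller than $y$ is reached from $z_k'$. So both middle arcs of $Z_{k+1}$ are reached from $z_k$. Then chains lead from $z_k$ to all later middle arcs, including $gz_k$, and we have a forward core.

If no step changes the sign, then $(z_k)$ and $(z'_k)$ are two chains. They do not touch and no chord lies between them, since either would give a change of sign. So they bound a $g$-invariant open band in $\Pi$ which misses $\cB$, and $\Pi$ is axial.

It remains to compare $w(\gamma)$ with $r$ for a forward core $\gamma$. The surface $V$ crosses the bricks transversely. So a thin band about $\gamma$ in $V$ has one edge in $B^+$ and one in $B^-$, and it gives the vertical framing. This remains so at a passage between adjacent regions. At a passage $S\to N$, one edge moves from above $\gamma$ through the east to below $\gamma$, which is a right-handed half twist. Hence $r-w(\gamma)$ is half the number of passages $S\to N$.
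\end{proof}

In the rest of this section $p\ge3$, so $g$ acts on $\Omega$ as a rotation of order $p$. We first construct a core which stays in the middle of $\Pi$, and then push it into $\cB$.

A chamber is {\it central} if at most $p/2$ points of $\Omega$ lie beyond each of its walls. There is a central chamber between any two consecutive levels. To find one, keep crossing a wall with more than $p/2$ points beyond it. We never turn back, and we must stop because the points of $\Omega$ are distinct ends of the dual tree. If there are two central chambers, every strip between them {\it halves} $\Omega$, that is, it has $p/2$ points on each side.

A {\it transition} is a point $x\in\Pi$ on the exit of one central chamber and on the entrance of another, of one of the following kinds.

\begin{itemize}
\item A {\it straight} transition: $x$ is inside a disc $D_i^\pm$ with $0<i<n$.
\item An {\it end turn}: $x$ is inside an end disc.
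\item A {\it wing turn}: $x$ is inside a wing, and fewer than $p/2$ of the rays from $x$ to $\Omega$ leave the wing through the new arc.
\end{itemize}

We always take $x$ so that none of these rays meets a point $O$.

\begin{lemma}\label{central}
There is a $g$-invariant sequence of central chambers, one between any two consecutive levels, joined by transitions.
\end{lemma}

\begin{proof}
We first show that every central chamber $Q$ has a transition on its exit. If the exit is an end disc, the next chamber is central and we make an end turn. Otherwise the exit is a disc $D$ with wings. For each of these wings, the old and new arcs cut the plane into four quadrants as in Figure \ref{fig}, where I contains $D$ and II contains the wing. Let $n_1,\dots,n_4$ be the numbers of points of $\Omega$ in them. Since $Q$ is central, $n_3+n_4\le p/2$.

We make two remarks. If $n_2>0$, then $\Pi$ crosses a lateral side and so meets the wing. If $n_1+n_4\le p/2$, then the chamber entered through the wing is central. For its walls other than the one on the new arc start on lateral sides of this wing or inside III.

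Suppose that $n_2+n_3>p/2$ for some wing. Then $n_2>0$ and $n_1+n_4<p/2$. A ray through the new arc ends in I or IV. So any point of $\Pi$ in the wing gives a wing turn.

Otherwise the chamber entered through $D$ is central, since its walls start on the new arcs or inside the quadrants IV. If $\Pi$ meets $D$, we have a straight transition. If not, the connected set $\Pi$ misses quadrant I for some wing. Then $n_1=n_3=0$ and $n_2=n_4=p/2$. No ray from a point of $\Pi$ in the wing leaves it through the new arc, since it would enter $D$. So again we have a wing turn.

If the central chamber is unique between some two levels, we start there, and the sequence closes up after $m$ transitions. Otherwise there are halving strips between any two consecutive levels. Disjoint halving geodesics give the same partition of $\Omega$, and a rotation of order $p\ge3$ preserves no such partition. So the partition changes at some level $k$.

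Every halving strip which ends at level $k$ then crosses every halving strip which starts there. Hence there is just one of each, they meet $H_k$ in the old and new arcs of one brick, and all four quadrants contain points of $\Omega$. In particular $O\in\Pi$. There are two central chambers before level $k$ and two after it. Points of $\Pi$ in the four quadrants near $O$ give transitions for all four pairs. Indeed, if $x$ is in the wing II and very close to a point of the old arc other than $O$, only the $n_1<p/2$ rays to I leave through the new arc. The wing IV is similar. So we start just after level $k$, and choose the transition at level $k+m$ to close the sequence up.
\end{proof}

Join the transitions inside $\Pi$ and the central chambers. This gives a core $\alpha$. Let $N$ and $N'$ be its numbers of wing turns and end turns. If $N=0$, then $\Pi$ is axial. So we assume $N\ge1$. The turns are the points where $\alpha$ changes between $B^+$ and $B^-$. Hence $N+N'$ is even, and
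\[
\Delta:=p(N+N')/2\ge p.
\]

Identify $\Omega$ with $\Z/p$, in the order which is right-handed about the direction of increasing $\theta$. The edges of every wing appear in this order. For $\theta$ increases downwards through a west wing, whose edges run clockwise in the diagram, and upwards through an east wing, whose edges run counterclockwise.

Number the wing turns of the lift of $\alpha$ by $j\in\Z$. At the $j$-th one, divide $\Omega$ into consecutive intervals $A_j<J_j<B_j$, according as the ray leaves the wing through the old arc, a lateral side or the new arc. We have $|A_j|\le p/2$ and $|B_j|<p/2$. A {\it lift} of such an ordered interval means an interval of $\Z$ which maps to it bijectively and in order.

Let $t$ and $t'$ be integers with residues in $J_j$ and $J_{j+1}$. Write $t\to t'$ if there is an integer $\omega\in[t,t']$ such that
\[
[t,\omega]\text{ lies in a lift of }J_j\cup B_j,\qquad
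[\omega,t']\text{ lies in a lift of }A_{j+1}\cup J_{j+1}.
\]
This relation persists if we decrease $t$ in its lift of $J_j$, or increase $t'$ in its lift of $J_{j+1}$. A {\it schedule} is a chain $t_j\to t_{j+1}\to\cdots$. A schedule $t_0\to\dots\to t_N$ is {\it closed of length} $s$ if $t_N=t_0+s$ and $g$ acts on $\Z/p$ by adding $s$.

\begin{lemma}\label{framing}
A closed schedule of length $s$ gives a forward core $\gamma$ with
\[
w(\gamma)=r+(s-\Delta)/p.
\]
\end{lemma}

\begin{proof}
Choose $\omega_j$ for each step $t_j\to t_{j+1}$, and extend periodically. Between the wing turns $j$ and $j+1$, draw from each point of $\alpha$ the ray towards $\omega_j$, up to the wall of its chamber. We call this segment the {\it whisker}. It lies in $\Pi$, and its tip crosses a strip with $\theta$ increasing.

At an end turn the tip moves continuously. At a straight transition the ray leaves the disc through an old or a new arc and then crosses a wing. The segment in the wing is a chord from the tip before the transition to the tip after it. At the wing turn $j$ we have $\omega_{j-1}\le t_j\le\omega_j$. So either the two tips are joined by a chord, or they lie on one lateral side, and then we slide them together. All this takes place in $\Pi$, by convexity. We obtain a forward core $\gamma$, and the whiskers give an isotopy from $\alpha$ to $\gamma$.

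At the wing turn $j$, let the whisker rotate positively from $\omega_{j-1}$ to $\omega_j$. Then the whiskers form a framing of $\alpha$. By the definition of the slope, this framing is $r+s/p$.

We compare it with the vertical framing. While $\alpha$ is in $B^+$, it is a push-off of $\gamma$ to the upper side, and the whisker points down. In $B^-$ it points up. So the two framings differ only at the turns. A turn from $B^+$ to $B^-$ takes place in a west wing or in the eastern end disc. There the tip sweeps northwards along the part of the boundary to the west of $\alpha$. Thus, as we travel north, the whisker turns from down through west to up. At a turn from $B^-$ to $B^+$ it turns in the same way from up through east to down. Both are right-handed half twists. Hence $r+s/p=w(\gamma)+(N+N')/2$.
\end{proof}

So we need a closed schedule of length at most $\Delta$. The next lemma is the geometric reason why one exists.

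\begin{lemma}\label{overlap}
Suppose that there is no end turn between the wing turns $j$ and $j+1$. If $t\to t'$, then $[t,t']$ is covered by the lift of $J_j$ containing $t$ and the lift of $J_{j+1}$ containing $t'$.
\end{lemma}

\begin{proof}
In the circle at infinity, let $\mathbf B$ be the open interval beyond the new arc of turn $j$, and $\mathbf A$ the open interval beyond the old arc of turn $j+1$. Just after turn $j$, the interval $\mathbf B$ lies beyond a wall which is a last strip. At a straight transition such a wall ends on a lateral side. This side lies beyond a new arc, where a last strip of the next chamber starts. So $\mathbf B$ stays beyond a last strip until turn $j+1$. At that turn $\mathbf A$ lies beyond a first strip. Hence $\mathbf A\cap\mathbf B=\emptyset$.

Let $\mathbf J_j$ be the interval at infinity of quadrant II at turn $j$, so that $J_j=\mathbf J_j\cap\Omega$. Then $\mathbf B$ directly follows $\mathbf J_j$, and $\mathbf A$ directly precedes $\mathbf J_{j+1}$. Lift $\mathbf J_j\cup\mathbf B$ and $\mathbf A\cup\mathbf J_{j+1}$ to the line so that they contain $t$ and $t'$. Both lifts contain $\omega$, so $\mathbf A$ begins before $\mathbf B$ ends. As they are disjoint, $\mathbf A$ ends no later than $\mathbf B$ begins. That is, $\mathbf J_{j+1}$ begins no later than $\mathbf J_j$ ends.
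\end{proof}

\begin{lemma}\label{schedule}
There is a closed schedule of length at most $\Delta$.
\end{lemma}

\begin{proof}
Let $e_j$ be the point in position $\lfloor p/2\rfloor+1$ of the ordered set $A_j\cup J_j\cup B_j$. It lies in $J_j$. There are $\lceil p/2\rceil$ points from $e_j$ onwards, and $\lfloor p/2\rfloor+1$ points up to $e_{j+1}$. These two subsets of $\Omega$ meet. So the points $e_j$ lift to an infinite schedule, and closed schedules exist. Let $s$ be their least length.

Call an integer {\it good at $j$} if an infinite schedule starts from it at turn $j$. The good residues form a non-empty initial interval $G_j$ of $J_j$. Put $l_j=|G_j|$. For $t$ good at $j$, let $\rho(t)$ be the least integer $\ge t$ which is good at $j+1$. Then $t\to\rho(t)$. Indeed, if $t\to t'$ by means of $\omega$ and $t'$ is good, we may use $\min(\omega,\rho(t))$.

Suppose that $\rho(t)>t$. Then $\rho(t)$ is the first point of a lift of $G_{j+1}$, and $\rho(t)-t\le p-l_{j+1}$. Let $\varepsilon_j$ be the number of end turns between the wing turns $j$ and $j+1$. If $\varepsilon_j=0$, then $[t,\rho(t)-1]$ lies in a lift of $J_j$ by Lemma \ref{overlap}. Each point $u$ of this interval satisfies $u\to\rho(t)$ and is therefore good. So in this case we also have $\rho(t)-t\le l_j$. In all cases,
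\begin{equation}\label{step}
\rho(t)-t\le\delta_j:=\tfrac12\,(p+l_j-l_{j+1}+p\,\varepsilon_j),\qquad
\sum_{j=0}^{N-1}\delta_j=\Delta.
\end{equation}

Put $h(t)=\rho^N(t)-(s-p)$. This is a non-decreasing self-map of the integers which are good at $0$, and $h(t+p)=h(t)+p$. We claim that $h(t)>t$ for all $t$. Suppose that $h(t)\le t$, and let $u\le t$ be the last point of some lift of $G_0$. If $h(u)>u$, then $h$ has a fixed point in $[u,t]$, which gives a closed schedule of length $s-p$. If $h(u)\le u$, follow $\rho$ from $u$ for $N$ steps, and then move the final term to the last point of its lift of $G_N$. This gives a closed schedule of length at most $s-p$. Both contradict the choice of $s$.

Let $u_1,\dots,u_k$ represent a periodic orbit of $h$ modulo $p$. By the claim, $\sum_i(h(u_i)-u_i)$ is a positive multiple of $p$. Hence
\[
\sum_{i=1}^k\bigl(\rho^N(u_i)-u_i\bigr)\ge k(s-p)+p.
\]
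On the other hand, the $k$ points stay distinct modulo $p$ as we apply $\rho$. A point which moves at step $j$ lands on the first residue of $G_{j+1}$, so at most one of them moves at each step. By \eqref{step}, the sum is at most $\Delta$. Since $\Delta\ge p$, we obtain $s-p\le(\Delta-p)/k\le\Delta-p$.
\end{proof}

Lemmas \ref{framing} and \ref{schedule} give $(*)$ for $p\ge3$. Together with Lemma \ref{two}, this proves Theorem \ref{main}.

\section{Proof of Theorem \ref{companion}}

Let $C$ be a companion of a positive braid link $L$. Let $T$ be the corresponding torus, and $W$ the exterior of $C$ which it bounds. Reversing a positive word reverses the orientation of its closure, so the orientation of $C$ does not matter.

If $L$ is split, there is a splitting sphere disjoint from $T$. It bounds a ball in the solid torus, and we delete the components in this ball. The torus remains incompressible, and a sublink of a positive braid link is a positive braid link. So we may assume that $L$ is non-split. It is not the unknot or the Hopf link, and hence $\chi(F)<0$. The prime summands of $C$ are companions of $L$, and a connected sum of positive braid knots is a positive braid knot. So we may also assume that $C$ is prime.

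Make $T$ transverse to the fibres. Then $C$ is fibred, and each component of $F\cap W$ is a fibre of $C$ and an essential subsurface of $F$. We use the following known facts.

\begin{itemize}
\item The fibre of a positive braid link is a quasipositive surface, and so is every $\pi_1$-injective subsurface of it (\cite{R}).
\item A knot with a quasipositive fibre supports the tight contact structure on $S^3$ (\cite{H}), so its monodromy is right-veering (\cite[Theorem 1.1]{HKM}).
\item If a right-veering monodromy is pseudo-Anosov on the Nielsen--Thurston piece which contains the boundary, then its fractional Dehn twist coefficient is positive (\cite[Section 3]{HKM}).
\end{itemize}

Since $C$ is prime, there are three possibilities for the piece adjacent to $T$ in the torus decomposition of $W$.

If $C$ is a torus knot, it is a positive one, because its monodromy is right-veering.

If $C$ is a cable $C'_{p,q}$ of a non-trivial knot, then $C'$ is a positive braid knot and $q>p\,c^+(C')$ by Lemma \ref{cablespace}. By Theorem \ref{cable}, $C$ is a positive braid knot.

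The remaining case is the next lemma.

\begin{lemma}\label{hyperbolic}
Suppose that the piece of $W$ adjacent to $T$ is hyperbolic. Then $C$ is a positive braid knot, and the degeneracy slope of this piece on $T$ is finite and at least $c^+(C)$.
\end{lemma}

\begin{proof}
The monodromy of $C$ is pseudo-Anosov on this piece. The degeneracy slope is the reciprocal of the fractional Dehn twist coefficient. By the facts above it is a reduced fraction $q/p$ with $p\ge1$.

Arrange that $T$ meets each fibre in closed geodesics, and consider the stable geodesic lamination of the piece in each fibre. Its complementary regions along $T$ are crowns. A boundary leaf of a crown is periodic. The first return map fixes its ends, since the leaf is isolated from one side only. So the leaf sweeps out a contracting polygon, whose image $V$ is an annulus.

In each crown, draw the common perpendiculars from the closed geodesic to the boundary leaves which lie in $V$. They are disjoint. They sweep out an embedded annulus from a core $\gamma$ of $V$ to a curve of slope $q/p$ on $T$. By Theorem \ref{main}, $\gamma$ is a positive braid knot.

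If $p\ge2$, then $\gamma=C_{p,q}$, and Theorem \ref{cable} gives the lemma. If $p=1$, then $\gamma$ is isotopic to $C$. The annulus of perpendiculars is transverse to both $V$ and $T$, so the slope of the polygon is $q$. Theorem \ref{main} (2) gives $c^+(C)\le q$.
\end{proof}

This proves Theorem \ref{companion}. Corollary \ref{twist} is Lemma \ref{hyperbolic} for $L=C=K$, with $T$ parallel to $\partial X$.

\end{document}
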